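# Type III product systems from random sets: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that countable products of random closed sets yield Arveson product systems of type III. We prove Floricel's infinite-product theorem in a stronger form. We then use a Poisson cluster construction to obtain a type III system from every type II₀ random set, in particular from Brownian zeros. This also repairs the original argument: we show that its smallness and overlap hypotheses are incompatible, and that its Brownian product measure does not factorize.

## 1. Setting and results

### Definitions

Let $\mathcal C$ be the standard Borel space of compact subsets of $[0,\infty)$, including $\varnothing$. Let $\mathcal C_t$ consist of those contained in $[0,t]$. Closed subsets of $[0,t]\times\mathbb N$ are identified with sequences in $\mathcal C_t^{\mathbb N}$, on which all operations act coordinatewise. We write $P(\varnothing)$ for $P(\{\varnothing\})$.

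If $Z,Z'$ are independent with laws $P,Q$, let $P*_sQ$ be the law of $Z\cup(s+Z')$. We omit $s$ when it is the time length of the first factor.

A *family* $\mu=(\mu_t)_{t>0}$ consists of probability measures on $\mathcal C_t$, or on $\mathcal C_t^{\mathbb N}$, such that $t\mapsto\mu_t(A)$ is Borel for every Borel set $A$. It is *factorizing* if:

1. $\mu_{s+t}\sim\mu_s*\mu_t$ for all $s,t>0$, where $\sim$ means having the same null sets;
2. each fixed time is missed by the random set, $\mu_t$-almost surely;
3. no $\mu_t$ is concentrated on finitely many sets.

These are the "measurable factorizing families" of [F]. Such a family defines an Arveson product system with fibres $L^2(\mu_t)$ and multiplication
$$
(f\cdot g)(W)=\Delta_{s,t}(W)^{1/2}f(Z)g(Z'),\qquad W=Z\cup(s+Z'),\quad \Delta_{s,t}=\frac{d(\mu_s*\mu_t)}{d\mu_{s+t}}. \tag{1}
$$
The routine verification is in the Appendix.

A *unit* is a Borel section of nonzero vectors satisfying $u_{s+t}=u_s\cdot u_t$. The system is of *type III* if it has no unit. It is of *type II₀* if it has a unit and all units are proportional in each fibre. A *seed* is a factorizing family on the spaces $\mathcal C_t$ whose system is of type II₀.

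For $a>0$, the *dilation* $\nu^{[a]}_t$ is the law of $Z/a$, where $Z$ has law $\nu_{at}$. Define the Hellinger distance $h$ and the factorization defect $D_\nu$ by
$$
h(P,Q)^2=1-\int\sqrt{dP\,dQ},\qquad D_\nu(s,t)=h(\nu_{s+t},\,\nu_s*\nu_t)^2 .
$$
The integral is called the *affinity* of $P$ and $Q$. Note that $D_{\nu^{[a]}}(s,t)=D_\nu(as,at)$.

### Previous work

Powers [P] found the first type III example, and Tsirelson [T2] obtained uncountably many from Gaussian noises. Building on ideas of Vershik and Warren, Tsirelson [T1, T2] also introduced random-set systems and proved that Brownian zeros form a seed. Liebscher [L, Note 4.4] asked whether marked random sets can give type III, and pointed to infinite tensor products.

The only treatment of this question that I know is Floricel's [F]. Its main theorem and application are as follows.

**(F1)** [F, Proposition 4.5 and Theorem 4.10]. *Let $a_n>0$ satisfy $\sum a_n=\infty$ and $\sum a_n^2<\infty$. Let $\nu$ be a seed with positive normalized unit $v$, and put $m(t)=\langle 1,v_t\rangle$. Suppose that*
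$$
D_\nu(\lambda s,\lambda t)=O(\lambda^2)\quad(\lambda\downarrow0)\quad\text{for all fixed }s,t>0, \tag{2}
$$
$$
1-m(t)\ge ct\quad\text{for some }c>0\text{ and all small }t. \tag{3}
$$
*Then $\bigotimes_n\nu^{[a_n]}$ is a factorizing family, and its system is of type III.*

**(F2)** [F, Theorem 4.34] asserts this conclusion for $a_n=1/n$ and a particular seed $\nu^F$. That seed is equivalent to the Brownian zero-set law and satisfies $\nu_t^F(\varnothing)=e^{-\beta t}$.

### Results

**Theorem 1.** *Let $\nu^1,\nu^2,\dots$ be seeds such that*
$$
\sum_n D_{\nu^n}(s,t)<\infty\quad\text{for all }s,t>0,\qquad \prod_n\nu^n_1(\varnothing)=0 .
$$
*Then $M_t=\bigotimes_n\nu^n_t$ is a factorizing family, and its system is of type III. In particular, (F1) holds.*

**Theorem 2.** *Let $\mu$ be any seed and let $\beta>0$. There is an explicit seed $\nu$ such that, for all fixed $s,t>0$,*
$$
\nu_t\sim\mu_t,\qquad \nu_t(\varnothing)=e^{-\beta t},\qquad D_\nu(\lambda s,\lambda t)=O\big(\lambda/|\log\lambda|^2\big)\quad(\lambda\downarrow0).
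$$
*The product $\bigotimes_n\nu^{[1/n]}$ is a factorizing family, and its system is of type III. In particular, $\mu$ may be the zero-set law of Brownian motion started at any $a>0$.*

Theorem 2 gives the conclusion of (F2) with the same seed measure class, vacuum mass and dilations, but with a different representative. I do not prove (F2) for $\nu^F$ itself, because it is false for that representative.

**Proposition 3.**

(a) *No seed satisfies both (3) and $D_\nu(\lambda,\lambda)=O(\lambda/|\log\lambda|^p)$ with $p>2$. Thus no seed satisfies both (2) and (3), and the logarithmic exponent in Theorem 2 is optimal.*

(b) *The product $M=\bigotimes_n(\nu^F)^{[1/n]}$ satisfies $M_2\perp M_1*M_1$, so it is not factorizing.*

Proposition 3 is not used in the proofs of the theorems.

**What is simpler.** We keep Floricel's idea of multiplying dilated seeds and obtaining factorization from Kakutani's theorem. There are two changes.

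- We exclude units by looking at one coordinate at a time. This removes the need to determine the units of finite tensor products, as well as the second application of Kakutani's theorem.
- We obtain the seed from a Poisson cluster process, which factorizes exactly. Two elementary inequalities replace the localization, Palm uniformization, block-occupancy analysis and bridge–meander estimates of [F, §§4.2–4.4]. No Brownian estimate is needed.

No result of [F] is assumed.

### Standard tools

We use the following elementary properties of $h$.

- It is a metric, and $h^2\le\sup_A|P(A)-Q(A)|\le\sqrt2\,h$. In particular, $h(P,Q)^2\le\mathbb P(X\ne Y)$ for every coupling $(X,Y)$ of $P$ and $Q$.
- It does not increase when the same measurable map or Markov kernel is applied to both laws.
- Affinities multiply over products. Hence $h^2$ is subadditive over products and over concatenations.

We also use two classical theorems.

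**Kakutani's theorem [K].** *If $P_n\sim Q_n$ for every $n$, then $\bigotimes P_n$ and $\bigotimes Q_n$ are equivalent when $\sum h(P_n,Q_n)^2<\infty$, and mutually singular otherwise.*

**Doob's theorem [DM, V.58].** *If $P_x\ll Q_x$ are probability kernels into a standard Borel space, then $dP_x/dQ_x$ has a jointly measurable version.*

## 2. Proof of Theorem 1

Call a family $\eta$ *exact* if $\eta_{s+t}=\eta_s*\eta_t$ for all $s,t$. Write $\eta\ll\mu$ if $\eta_t\ll\mu_t$ for all $t$. The next two lemmas are essentially known; compare [T1, §2], [L, §4] and [F, §3.1].

**Lemma 4.** *Let $P$ be a law on $\mathcal C_t$ under which $0\notin Z$ almost surely. Suppose that, for arbitrarily large $k$, $P\sim P_k^{*k}$ for some law $P_k$ on $\mathcal C_{t/k}$. Then $P(\varnothing)>0$.*

*Proof.* Since $Z$ is closed, for some such $k$ it misses $[0,t/k]$ with positive probability. This forces $P_k(\varnothing)>0$. Hence $P_k^{*k}(\varnothing)>0$, and so $P(\varnothing)>0$. ∎

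**Lemma 5.** *Let $\mu$ be a factorizing family.*

(a) *Every unit $u$ gives an exact family $\eta_t=|u_t|^2\mu_t/\|u_t\|^2$. Every exact family $\eta\ll\mu$ gives a unit $(d\eta_t/d\mu_t)^{1/2}$.*

(b) *If $\mu$ lives on the spaces $\mathcal C_t$, then $0<\mu_t(\varnothing)<1$. In this case, $\mu$ is a seed if and only if the constant family $\delta_\varnothing$ is the only exact family $\eta\ll\mu$.*

*Proof.* (a) By (1),
$$
|f\cdot g|^2\mu_{s+t}=(|f|^2\mu_s)*(|g|^2\mu_t),
$$
and products of nonnegative vectors are nonnegative. This gives both multiplicative identities. For a Borel section $u$, the function $t\mapsto\|1_Au_t\|^2$ is Borel. Measurability in the other direction follows from Doob's theorem.

(b) Lemma 4 and condition 3 give $0<\mu_t(\varnothing)<1$. So $\delta_\varnothing$ gives the unit $v_t=\mu_t(\varnothing)^{-1/2}1_{\{\varnothing\}}$. A unit is proportional to $v$ exactly when its associated family is $\delta_\varnothing$. Now apply (a). ∎

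By (b), dilations of seeds are seeds, and so are families equivalent to seeds. The formula for $v$ also shows that $m(t)^2=\nu_t(\varnothing)$ in (F1).

*Proof of Theorem 1.* We have $M_s*M_t=\bigotimes_n(\nu^n_s*\nu^n_t)$, which is equivalent to $M_{s+t}$ by Kakutani's theorem. Condition 2 passes to countable products, and condition 3 follows from the first marginal. Measurability in $t$ holds on cylinder sets, and hence on all Borel sets. So $M$ is factorizing.

Suppose there is a unit. By Lemma 5(a), there is an exact family $\eta\ll M$. Its $n$th marginal is exact and dominated by $\nu^n$, so it is $\delta_\varnothing$ by Lemma 5(b). Thus, $\eta_1$-almost surely, every coordinate is empty. But this event has $M_1$-measure $\prod_n\nu^n_1(\varnothing)=0$, a contradiction.

To obtain (F1), take $\nu^n=\nu^{[a_n]}$. By (2), the defects are $O(a_n^2)$, so they are summable. By (3), $\nu^n_1(\varnothing)=m(a_n)^2\le e^{-2ca_n}$ for large $n$, so the product vanishes. ∎

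## 3. Proof of Theorem 2

Let $\mu_r^\circ$ be $\mu_r$ conditioned on the set being nonempty. Put $\ell(t)=1+|\log t|$.

### Step 1. The construction

Fix $\theta>0$. To draw a *cluster* $(R,K)$, first draw a length $R\in(0,1)$ with $\mathbb P(R\le r)=r^\theta$, and then draw $K$ from $\mu_R^\circ$.

Let $X_1,\dots,X_N$ be the points of a Poisson process of rate $\beta$ on $(0,t)$. Attach independent clusters $(R_i,K_i)$ to them, and let $\pi_t^\theta$ be the law on $\mathcal C$ of
$$
Y=\bigcup_{i\le N}(X_i+K_i).
$$
This set may extend beyond $t$. Splitting the Poisson points at time $s$ gives the exact identity
$$
\pi^\theta_{s+t}=\pi^\theta_s*\pi^\theta_t. \tag{4}
$$

Call the outcome *bad* if $N\ge2$ or if $X_i+R_i\ge t$ for some $i$. On a bad outcome, replace $Y$ by an independent sample from $\mu_t^\circ$. Let $\rho_t^\theta$ be the resulting law on $\mathcal C_t$. We claim that
$$
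\rho_t^\theta(\varnothing)=e^{-\beta t},\qquad \rho_t^\theta\sim\mu_t. \tag{5}
$$

The resulting set is empty exactly when $N=0$, which proves the first statement. For the second, suppose $x>0$, $x+r<t$, and $K$ has law $\mu_r^\circ$. Then $x+K$ is the concatenation of an empty set, $K$, and another empty set. By Lemma 5(b), its law is absolutely continuous with respect to $\mu_x*\mu_r*\mu_{t-x-r}\sim\mu_t$.

The measure $\rho_t^\theta$ is a mixture of these laws, $\delta_\varnothing$, and $\mu_t^\circ$. Therefore $\rho_t^\theta\ll\mu_t$. The last two laws have positive weight in the mixture, so also $\mu_t\ll\rho_t^\theta$.

### Step 2. Two inequalities

For $t\le1$ and $\theta,\theta'>0$,
$$
h(\rho_t^\theta,\pi_t^\theta)^2\le\beta^2t^2+\beta\theta\,t\,\ell(t), \tag{6}
$$
$$
h(\pi_t^\theta,\pi_t^{\theta'})^2\le\beta t\,\big(1-\sqrt{\theta'/\theta}\,\big)^2. \tag{7}
$$

For (6), it suffices to bound the probability of a bad outcome. We have $\mathbb P(N\ge2)\le\beta^2t^2$. The expected number of indices with $X_i+R_i\ge t$ is
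$$
\beta\int_0^t(1-y^\theta)\,dy\le\beta\theta\int_0^t\log(1/y)\,dy=\beta\theta\,t\,\ell(t).
$$

For (7), the two laws of $R$ have affinity
$$
\alpha=\int_0^1\sqrt{\theta\theta'}\,r^{(\theta+\theta')/2-1}\,dr
=1-\frac{(\sqrt\theta-\sqrt{\theta'})^2}{\theta+\theta'} .
$$
So the two laws of $(N,R_1,\dots,R_N)$ have affinity
$$
\mathbb E\,\alpha^N=e^{-\beta t(1-\alpha)}\ge1-\beta t(1-\alpha).
$$
Given these data, the law of $Y$ does not depend on $\theta$. Since Markov kernels do not increase $h$, (7) follows.

### Step 3. Let $\theta$ vary slowly

Define
$$
\theta(t)=\ell(t)^{-3},\qquad \nu_t=\rho_t^{\theta(t)} .
$$
The construction is Borel in $t$. By (5), $\nu$ is a seed equivalent to $\mu$, with $\nu_t(\varnothing)=e^{-\beta t}$.

Fix $r>0$ and let $\lambda\downarrow0$. Since $|\ell(\lambda r)-\ell(\lambda)|\le|\log r|$, we have $\theta(\lambda)/\theta(\lambda r)=1+O(1/\ell(\lambda))$. Apply (6) and (7) at time $\lambda r$, with $\theta=\theta(\lambda r)$ and $\theta'=\theta(\lambda)$. Both right-hand sides are $O(\lambda/\ell(\lambda)^2)$. Hence
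$$
\varepsilon_\lambda(r):=h\big(\nu_{\lambda r},\pi_{\lambda r}^{\theta(\lambda)}\big)=O\big(\sqrt\lambda/\ell(\lambda)\big).
$$
By (4) with $\theta=\theta(\lambda)$ and the triangle inequality,
$$
D_\nu(\lambda s,\lambda t)\le\big(\varepsilon_\lambda(s+t)+\varepsilon_\lambda(s)+\varepsilon_\lambda(t)\big)^2=O\big(\lambda/\ell(\lambda)^2\big).
$$
Finally,
$$
\sum_n\frac1{n(1+\log n)^2}<\infty,\qquad \prod_n e^{-\beta/n}=0 .
$$
So Theorem 1 applies to the seeds $\nu^{[1/n]}$.

### Step 4. Brownian zeros form a seed

This is Tsirelson's result [T1, §§1–2]. We include a proof along his lines.

Let $\mu_t^x$ be the law of the zero set in $[0,t]$ of Brownian motion $B$ started at $x\ne0$. These laws are Borel in $t$, because restriction of a closed set to $[0,t]$ is jointly Borel. The first zero has a positive density on $(0,\infty)$. By the strong Markov property at that time, the laws $\mu_t^x$, $x\neq0$, are all equivalent.

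Start from $a$. Given the path up to time $s$, the zeros in $[s,s+t]$, shifted back by $s$, have law $\mu_t^{B_s}$. This is equivalent to $\mu_t^a$ almost surely. So the joint law of the two pieces is equivalent to $\mu_s^a\otimes\mu_t^a$, which gives condition 1. Condition 2 holds because $\mathbb P(B_r=0)=0$. Condition 3 holds because the first zero has a density.

Now let $\eta\ll\mu^a$ be exact. By Lemma 4, $p=\eta_t(\varnothing)>0$. Divide $[0,t]$ into $k$ equal intervals. Under $\eta_t$, the expected number of intervals hit is
$$
k(1-p^{1/k})\le\log(1/p).
$$
By Fatou's lemma, the set is finite $\eta_t$-almost surely. But a Brownian zero set in $[0,t]$ is almost surely empty or infinite. Thus $\eta_t=\delta_\varnothing$, and $\mu^a$ is a seed by Lemma 5(b). This completes the proof of Theorem 2. ∎

**Remarks.**

1. Zeros of Bessel processes of dimension in $(0,2)$ also form seeds [T1, §§3–4], so Theorem 2 covers them.
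2. If different coordinates may use different representatives, then (7) and Step 3 can be skipped, and every sequence $(a_n)$ allowed in (F1) works. Take $\nu^n=(\rho^{\theta_n})^{[a_n]}$ with $\theta_n=2^{-n}$. Since $t\ell(t)\le1$ for $t\le1$, (4) and (6) give $D_{\nu^n}(s,t)=O(a_n^2+2^{-n})$. Also $\nu_1^n(\varnothing)=e^{-\beta a_n}$, so Theorem 1 applies.

## 4. Why the representative must change

*Proof of Proposition 3(a).* Suppose such a seed exists. For $k\ge j\ge0$, let $P_{j,k}$ be the concatenation of $2^{k-j}$ copies of $\nu_{2^{-k}}$. Then $P_{j,k}\sim\nu_{2^{-j}}$, and
$$
h(P_{j,k},P_{j,k+1})^2\le2^kD_\nu(2^{-k-1},2^{-k-1})=O(k^{-p}).
$$
Since $\sum k^{-p/2}<\infty$, the laws $P_{j,k}$ converge in total variation, as $k\to\infty$, to a law $Q_j\ll\nu_{2^{-j}}$. Moreover, $Q_0=Q_j^{*2^j}$.

Lemma 4 and (3) give
$$
0<Q_0(\varnothing)=\lim_k m(2^{-k})^{2^{k+1}}\le e^{-2c}.
$$
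Write $Q_0(\varnothing)=e^{-\kappa}$, with $0<\kappa<\infty$. Then $Q_j(\varnothing)=e^{-\kappa2^{-j}}$, and dyadic points are almost surely missed. So under $Q_0$, any finite union $A$ of closed dyadic intervals is missed with probability $e^{-\kappa|A|}$. These events form a generating $\pi$-system. Hence $Q_0=\Pi_1$, where $\Pi_t$ is the law of the Poisson point set of rate $\kappa$ on $[0,t]$.

Concatenation gives $\Pi_n\ll\nu_n$ for every positive integer $n$. Restriction to $[0,t]$, using conditions 1 and 2, then gives $\Pi_t\ll\nu_t$ for every $t$. The family $\Pi$ is exact and differs from $\delta_\varnothing$, contradicting Lemma 5(b). ∎

*Proof of Proposition 3(b).* Put $q(x)=|\log x|/x^2$. For $t<1$, the law $\nu_t^F$ is defined in three steps [F, §§4.2, 4.4]:

- weight nonempty Brownian zero sets by $\exp(-q(\min Z)\operatorname{diam}Z)$;
- reweight by a function of $\min Z$, so that $\min Z$ is uniform on $(0,t)$ given $Z\ne\varnothing$;
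- set the mass of $\varnothing$ to $e^{-\beta t}$.

By the strong Markov property and Lévy's arcsine law for the last zero, given $\min Z=x$ the diameter has density proportional to
$$
e^{-q(x)g}\,\big(g(t-x-g)\big)^{-1/2},\qquad 0<g<t-x.
$$
So $q(x)\operatorname{diam}Z$ has density proportional to $e^{-w}w^{-1/2}(1-w/T)^{-1/2}$ on $(0,T)$, where $T=q(x)(t-x)$.

As $T\to\infty$, this law converges in total variation to the Gamma$(1/2)$ law. Indeed, dominated convergence applies on $w\le T/2$, and the remaining integral is at most $\pi\sqrt T e^{-T/2}$. Let $G$ be the limiting distribution function, which is continuous and strictly increasing on $(0,\infty)$.

Take $t=k\lambda$ and $x=y\lambda$, with $k\in\{1,2\}$ and $0<y<k$. As $\lambda\downarrow0$, we have $T\to\infty$ and $q(x)/q(\lambda)\to y^{-2}$. So the conditional probability that $\operatorname{diam}Z\le1/q(\lambda)$ tends to $G(y^{-2})$.

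Consider the event
$$
A_\lambda=\{Z\ne\varnothing,\ \min Z>\lambda,\ \operatorname{diam}Z\le1/q(\lambda)\}.
$$
Under $\nu^F_\lambda*\nu^F_\lambda$, it says that the first piece is empty and the second is nonempty with small diameter. Bounded convergence gives
$$
\frac{\nu^F_{2\lambda}(A_\lambda)}{\beta\lambda}\to\int_1^2G(y^{-2})\,dy<G(1),
\qquad
\frac{(\nu^F_\lambda*\nu^F_\lambda)(A_\lambda)}{\beta\lambda}\to\int_0^1G(y^{-2})\,dy>G(1).
$$
For any event $A$, we have $h(P,Q)^2\ge\frac12\big(\sqrt{P(A)}-\sqrt{Q(A)}\big)^2$. Therefore $D_{\nu^F}(\lambda,\lambda)\ge c'\lambda$ for some $c'>0$ and all small $\lambda$. Thus $\sum_nD_{\nu^F}(1/n,1/n)=\infty$, and Kakutani's theorem gives $M_2\perp M_1*M_1$. ∎

The failing step in [F] is Proposition 4.33. It applies Lemma 4.32, which is proved for the left block, to the right block as well. On the right block the two laws have different tilts, $q(x)$ and $q(x-\lambda)$.

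## Appendix. Formula (1) defines a product system

By condition 2, concatenation identifies $\mu_s\otimes\mu_t$ with $\mu_s*\mu_t$ modulo null sets. By condition 1, formula (1) therefore defines a unitary $L^2(\mu_s)\otimes L^2(\mu_t)\to L^2(\mu_{s+t})$. It is associative: by the chain rule, both bracketings of a triple product carry the factor $\big(d(\mu_r*\mu_s*\mu_t)/d\mu_{r+s+t}\big)^{1/2}$. The fibres are separable, and they are infinite-dimensional by condition 3.

Call a section $u$ Borel if $t\mapsto\langle u_t,1_A\rangle$ is Borel for every Borel set $A$. Multiplication by an indicator preserves Borel sections. Any section given by a jointly Borel function is Borel. This includes the rescaled indicators used in [F], so the Borel structure is the same as there. The indicators of a countable generating algebra are total in every fibre and have Borel inner products, so Gram–Schmidt trivializes the field.

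Doob's theorem gives a jointly Borel version of $\Delta_{s,t}$, which becomes strictly positive after replacing its zero values by $1$. This is the remaining requirement in [F, Definition 2.3]. The matrix coefficients of multiplication are
$$
\langle 1_A\cdot1_B,1_C\rangle=\int_A\int_B\big(1_C\Delta_{s,t}^{-1/2}\big)\big(Z\cup(s+Z')\big)\,\mu_t(dZ')\,\mu_s(dZ).
$$
They are Borel in $(s,t)$, so multiplication is Borel.
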